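\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\ch}{\mathsf c}
\newcommand{\sh}{\mathsf s}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp regularity in free transmission problems]{Sharp regularity for free transmission problems with continuous or measurable coefficients}
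\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study minimizers of
$$J(v)=\int_{B_1}\langle A(x,v)\nabla v,\nabla v\rangle+f(x,v)v+Q(x)\lambda(v)\,dx,$$
where $A$ jumps from $A_+(x)$ to $A_-(x)$ as $v$ changes sign. Moreira and Shrivastava proved $C^{0,1^-}$ regularity when $A_\pm$ are continuous scalar functions. Under their hypotheses we obtain an explicit modulus of continuity, with the best constant in its exponent. We then drop continuity. For measurable matrices with ellipticity ratios $K_\pm^2$ we find the exact H\"older exponent of each phase, endpoint included, for all $K_\pm$ in the plane and for $K_\pm$ below a dimensional threshold when $N\ge3$. If only $A_+$ is continuous, the optimal exponent of $u^+$ behaves for large $K=K_-$ like $1/(2\log K)$ when $N=3$, and like an explicit multiple of $(\log K/K)^{N-3}$ when $N\ge4$. The main tool is a sharp weighted monotonicity formula of Alt--Caffarelli--Friedman type for measurable coefficients.
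\end{abstract}
\maketitle

\noindent\textbf{Mathematics Subject Classification:} 35B65, 35R35, 35J20.

\tableofcontents

\section{Introduction}

Transmission problems describe diffusion through a body made of several materials. In a free transmission problem the material is selected by the state itself, as when a substance melts, so the interface is one of the unknowns. Variational models of this kind were studied in \cite{AT,Sh,MS}. They lead to the functional
\begin{equation}\label{J}
J(v;B_1)=\int_{B_1}\langle A(x,v)\nabla v,\nabla v\rangle+f(x,v)v+Q(x)\lambda(v)\,dx,\qquad B_1\subset\R^N,\quad N\ge2,
\end{equation}
where $(A,f,\lambda)$ equals $(A_+(x),f_+(x),\lambda_+)$ if $v>0$ and $(A_-(x),f_-(x),\lambda_-)$ otherwise. Our standing assumptions are the following.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item\label{H1} $A_\pm$ are measurable symmetric matrices with $\mu I\le A_\pm\le\mu^{-1}I$, for some $\mu>0$.
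\item $F:=|f_+|+|f_-|\in L^N(B_1)$.
\item\label{H3} $Q\in L^\infty(B_1)$ and $\lambda_\pm\in\R$.
\end{enumerate}

Moreira and Shrivastava \cite{MS} proved that if $A_\pm$ are continuous scalar functions, then bounded minimizers belong to $C^{0,\alpha}_{loc}$ for every $\alpha<1$, however large the jump between $A_+$ and $A_-$. The exponent $1$ is out of reach even for linear equations \cite{JMS}. Lipschitz bounds are known for related problems with better coefficients: see \cite{DEST} for a single H\"older continuous matrix, \cite{KLS} for a non-variational problem with Dini coefficients, \cite{CDS} for two anisotropic operators in the plane, and \cite{ArT} for $(p,q)$-energies.

We address two questions left open by these works. The first is how much of Lipschitz continuity is lost under the hypotheses of \cite{MS}. Theorem \ref{A} shows that the loss is governed by $\exp(\varkappa_N\int_r^1\omega(\rho)\,d\rho/\rho)$, where $\omega$ is the modulus of continuity of $\log A_\pm$ and $\varkappa_N$ is explicit and optimal. The second is what remains when one or both coefficients are merely measurable. The rougher phase then passes part of its roughness to the other one, and Theorems \ref{B} and \ref{C} measure how much. As in \cite{MS}, the size of the jump is irrelevant: multiplying $A_+$ or $A_-$ by a constant changes none of our exponents.

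The proof has two parts. The Harnack inequality shows that $u^+$ and $u^-$ have comparable size near a zero of $u$. A monotonicity formula then bounds a weighted geometric mean of the two sizes. For measurable coefficients we replace the quadratic energies of Alt, Caffarelli and Friedman \cite{ACF} by implicitly defined norms, built from an extremal homogeneous solution and its adjoint. Monotonicity reduces to an inequality on the sphere, which follows from a quadratic stability property of the Friedland--Hayman inequality \cite{FH}. For large ellipticity ratios we use a different argument, which follows the flux through the level sets of the rough phase.

Several earlier results are close to ours. Monotonicity formulas were obtained by Tortone \cite{To} for measurable coefficients and by Soave and Terracini \cite{ST} for two constant matrices, without identifying the best exponent. Sharp stability estimates for the classical formula are due to Allen, Kriventsov and Neumayer \cite{AKN}; we prove directly the variant that we need. For linear equations, asymptotics with an error quadratic in $\omega$ go back to Kozlov, Maz'ya and McOwen \cite{KM,MM}. Piccinini and Spagnolo \cite{PS} found the best linear H\"older exponent in the plane, and our planar case adapts their argument. For $N\ge3$ the linear exponent can be exponentially small in $K$, by a result of Guerra \cite{Gu}. Theorem \ref{C} shows that a continuous phase in contact with such a medium is far more regular than that.

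\medskip
\noindent\textbf{Outline of the paper.} Section \ref{s2} contains the statements. In Section \ref{s3} we construct the extremal profiles, and in Section \ref{s4} we prove the inequalities on the sphere. Section \ref{s5} turns these into growth estimates at the zero set. Theorems \ref{A} and \ref{B} are proved in Section \ref{s6}, and Theorem \ref{C} in Section \ref{s7}.

\section{Main definitions and results}\label{s2}

By a \emph{minimizer} we mean a bounded $u\in H^1(B_1)$ with $J(u;B_1)\le J(v;B_1)$ whenever $v-u\in H^1_0(B_1)$. We set
$$n:=N-2,\qquad L:=\|F\|_{L^N}+\big(\|Q\|_{L^\infty}|\lambda_+-\lambda_-|\big)^{1/2}.$$
Points of the unit sphere $\Sp$ are denoted by $\nu$, and $D$ is the tangential gradient. We write $y=\nu_N=\cos\theta$ and $w(\theta)=\sin^n\theta$. For a positive function $\sigma$ on $(0,1]$ we put
$$I_\sigma(r):=\Big(\int_r^1\Big(\frac{\rho}{\sigma(\rho)}\Big)^{\frac N{N-1}}\frac{d\rho}\rho\Big)^{\frac{N-1}N}.$$

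\begin{definition}
A matrix field $A$ has \emph{contrast at most} $K\ge1$ if $K^{-1}aI\le A\le KaI$ a.e.\ for some constant $a>0$.
\end{definition}

\begin{definition}\label{defalpha}
For $K\ge1$ and $\alpha>0$ let $\ch=\frac12(K+K^{-1})$, $\sh=\frac12(K-K^{-1})$ and $\beta=\alpha+n$. Let $\Theta(\alpha,K)$ be the angle at which the solution of
\begin{equation}\label{ric}
(wY)'=w\Big[\ch(\alpha\beta+Y^2)+\sh\sqrt{(\alpha^2+Y^2)(\beta^2+Y^2)}\Big],\qquad Y(0)=0,
\end{equation}
blows up. We define $\alpha(K_+,K_-)\in(0,1]$ as the unique root of
$$\Theta(\alpha,K_+)+\Theta(\alpha,K_-)=\pi.$$
\end{definition}

This exponent is continuous and strictly decreasing in each variable, and $\alpha(1,1)=1$ (see Section \ref{s3}). If $N=2$, then $\Theta=\pi/(2K\alpha)$ and $\alpha(K_+,K_-)=\frac12(K_+^{-1}+K_-^{-1})$.

\medskip
\noindent\textbf{Main results.} Conditions \ref{H1}--\ref{H3} are assumed in all three theorems.

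\begin{theorem}[Continuous coefficients]\label{A}
Let $A_\pm$ be scalar, with $|\log A_\pm(x)-\log A_\pm(x')|\le\omega(|x-x'|)$ for a modulus of continuity $\omega$. Set
$$\varkappa_N:=\fint_\Sp(Ny^2-1)^+,\qquad \sigma(r):=r\exp\int_r^1\big(\varkappa_N\omega(\rho)+C_N\omega(\rho)^2\big)\frac{d\rho}\rho,$$
where $C_N$ is a suitable dimensional constant. Then every minimizer satisfies
\begin{equation}\label{mainest}
|u(x)-u(x')|\le C\sigma(r)\Big(\|u\|_{L^\infty}+L+\|F\|_{L^N}I_\sigma(r)\Big),\qquad x,x'\in B_{1/2},\quad r=|x-x'|,
\end{equation}
with $C=C(N,\mu,\omega)$.

The constant $\varkappa_N$ is optimal. For every concave $\omega$ and every $\varkappa<\varkappa_N$ there are such coefficients and a minimizer, with $f_\pm=Q=0$, for which
$u(re_N)-u(0)\ge cr\exp\big(\varkappa\int_r^1\omega(\rho)\,d\rho/\rho\big)$ for some $c>0$ and all small $r$.
\end{theorem}

Here $\varkappa_2=1/\pi$ and $\varkappa_3=2/(3\sqrt3)$. The right-hand side of \eqref{mainest} is at most $r^{1-o(1)}$, so the theorem of \cite{MS} follows. If $\omega(\rho)=b/|\log\rho|$ near $0$ and $f_\pm=0$, the modulus is $r|\log r|^{b\varkappa_N}$, and no smaller power of the logarithm is possible.

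\begin{theorem}[Measurable coefficients]\label{B}
There is $K_N>1$, with $K_2=\infty$, for which the following holds. Let $A_\pm$ have contrast at most $K_\pm$, and suppose that $1<K:=\max(K_+,K_-)<K_N$. Then every minimizer satisfies
$$\|u^\pm\|_{C^{0,\alpha_\pm}(B_{1/2})}\le C(N,\mu,K_+,K_-)\big(\|u\|_{L^\infty}+L\big),\qquad\alpha_\pm:=\alpha(K_\pm,K).$$
Conversely, for all $N\ge2$ and all $K_\pm\ge1$ with $K>1$, and for either sign, there are coefficients with these contrasts and a minimizer, with $f_\pm=Q=0$, such that $u^\pm$ has no H\"older exponent larger than $\alpha_\pm$.
\end{theorem}

\begin{theorem}[One continuous coefficient]\label{C}
Let $\alpha^*(K)$ be the supremum of the exponents $\alpha<1$ such that $u^+\in C^{0,\alpha}_{loc}(B_1)$ for every minimizer, whenever $A_+$ is scalar and continuous and $A_-$ has contrast at most $K$. Then
$$c_N\,\alpha(1,K)\le\alpha^*(K)\le\alpha(1,K)\qquad\text{for all }K\ge1,$$
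with $c_N>0$, and $\alpha^*(K)=\alpha(1,K)$ if $K<K_N$. As $K\to\infty$,
\begin{equation}\label{asym}
\alpha^*(K)\sim\alpha(1,K)\sim
\begin{cases}\dfrac1{2\log K},&N=3,\\[8pt]
\dfrac{N-3}{(N-2)\int_0^\pi w}\Big(\dfrac{2(N-3)}{N-2}\,\dfrac{\log K}{K}\Big)^{N-3},&N\ge4.\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
For $N\ge3$ the threshold $K_N$ comes from a compactness argument and is not explicit. We expect Theorem \ref{B} to hold with $K_N=\infty$, but we have not proved this. The examples for Theorems \ref{B} and \ref{C} use matrix coefficients, while those for Theorem \ref{A} are scalar.
\end{remark}

\section{Preliminary tool: The homogeneous profiles}\label{s3}

The integrated form of \eqref{ric} has a unique local solution, by contraction. It is positive, depends continuously on $(\alpha,K)$, and is strictly increasing in both parameters. If $n\ge1$, then $\Theta<\pi$, because $(wY)'\ge(wY)^2/w$ and $1/w$ is not integrable at $\pi$. Near $\Theta$ the function $1/Y$ solves a smooth equation and crosses zero with slope $-K$. Hence $\Theta$ is continuous and strictly decreasing in each variable. Moreover $\liminf_{\alpha\to0}\Theta\ge\pi$, and $\Theta(1,1)=\pi/2$ since then $Y=\tan\theta$. This justifies Definition \ref{defalpha} and the claims after it.

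Define functions of $y=\cos\theta\in(\cos\Theta,1]$ by
$$\varrho=\Big(\frac{\alpha^2+Y^2}{\beta^2+Y^2}\Big)^{1/2},\quad\phi=\exp\Big(-\int_0^\theta(\ch+\sh\varrho)Y\Big),\quad\psi=\frac{Y\phi}{\sin\theta},\quad\tau_0=(\ch\alpha+\sh\beta\varrho)\phi.$$
From now on, primes on these functions denote derivatives in $y$. Equation \eqref{ric} becomes
\begin{equation}\label{sys}
\phi'=(\ch+\sh\varrho)\psi,\qquad-\dive(\psi Dy)=(N-1)y\psi-(1-y^2)\psi'=\beta\tau_0 .
\end{equation}
At $\cos\Theta$ the function $\phi$ has a simple zero and $\varrho=1$. With
$$\va=\alpha\phi\,\nu+\psi Dy,\qquad\vb=\beta\phi\,\nu+\psi Dy,\qquad\vz_0=\tau_0\nu+D\phi,$$
we have
\begin{equation}\label{z0}
\varrho=|\va|/|\vb|,\qquad\vz_0=\ch\,\va+\sh\varrho\,\vb .
\end{equation}

Now fix $K_\pm$ and let $\alpha=\alpha(K_+,K_-)$ and $y_*=\cos\Theta(\alpha,K_+)$. System \eqref{sys} is homogeneous in $(\phi,\psi)$ and invariant under $(y,\phi,\psi)\mapsto(-y,-\phi,\psi)$. We use the solution for $K_+$ on $[y_*,1]$ and the reflected solution for $K_-$ on $[-1,y_*]$, scaled so that
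\begin{equation}\label{glue}
\phi'(y_*\pm)=1,\qquad\text{that is,}\qquad\psi(y_*\pm)=1/K_\pm .
\end{equation}
The constants $\ch,\sh$ are always those of the phase under consideration. On each of the two intervals define $m$, and then $U$ and $P$, by
\begin{equation}\label{UP}
\frac{m'}m=\sh(\beta^2-\alpha^2)\frac{\phi\psi}{|\va||\vb|},\quad m(y_*\pm)=K_\pm,\qquad U(\phi)=m\phi,\qquad P(\phi)=\frac{n\,m\phi}{\ch+\sh\varrho}.
\end{equation}
Then $U(0)=P(0)=0$, $U'(0\pm)=K_\pm$ and $U''(0\pm)=0$. We call $(U,P)$ the \emph{gauge} of $(K_+,K_-)$ and put $\kappa=\max_\pm\log K_\pm$. If $\kappa=0$, then $\phi=\tau_0=y$, and we obtain the \emph{classical gauge} $U(s)=s$, $P(s)=ns$. Other gauges will be used only when $N\ge3$ and $\kappa$ is small.

\begin{lemma}\label{near}
For small $\kappa$ we have $\alpha=1+O(\kappa)$, and $\phi-y$, $\psi-1$ are $O(\kappa)$ in $C^4$ on each side of $y_*$. The functions $U,P$ extend to $\R$ so that $U(s)-s$ and $P(s)-ns$ vanish for $|s|\ge2$ and are $O(\kappa)$ in $C^3$ on each half-line.
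\end{lemma}

\begin{proof}
Consider one phase, with $\phi(1)=1$ and with $(\alpha,K)$ as free parameters. Write \eqref{sys} as
$$\phi=1-\int_y^1(\ch+\sh\varrho)\psi,\qquad\psi=\beta\,\mathcal T\tau_0,\qquad\mathcal Tg(y):=(1-y^2)^{-\frac{n+1}2}\int_y^1(1-z^2)^{\frac{n-1}2}g(z)\,dz .$$
The substitution $z=1-s(1-y)$ shows that $\mathcal T$ is bounded on $C^4[-\frac12,1]$. Near the solution $(\phi,\psi,\alpha,K)=(y,1,1,1)$ the equations are smooth in this space, since there $|\vb|\ge|\va|=1$. After eliminating $\psi$, the linearization is the identity plus a compact Volterra operator, hence invertible. By the implicit function theorem $(\phi,\psi)$, and therefore $\Theta$, depend smoothly on $(\alpha,K)$.

At $(1,1)$, differentiating \eqref{ric} gives $\frac d{d\theta}(w\cos^2\theta\,\partial_\alpha Y)=Nw\cos^2\theta$. Thus $\partial_\alpha\Theta=-N\int_0^{\pi/2}w\cos^2\theta\ne0$, and $\alpha(K_+,K_-)=1+O(\kappa)$. The remaining claims follow from \eqref{UP} and a bounded extension operator.
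\end{proof}

For $p=(v,\tau,\zeta)$, with $v,\tau\in\R$ and $\zeta\perp\nu$, put
$$\vz=\tau\nu+\zeta,\qquad\vz^*=U'(v)\vz+P(v)\nu,\qquad\tau^*=\vz^*\cdot\nu,$$
and consider the integrand
\begin{equation}\label{ell}
\ell(\nu,p)=\ch\,\vz\cdot\vz^*-\sh|\vz||\vz^*|-\beta U(v)\tau-\alpha v\tau^* ,
\end{equation}
where $\ch,\sh$ are chosen according to the sign of $v$. Both choices give $\ell=|\vz|^2$ at $v=0$. In the classical gauge $\ell$ is the quadratic form
$$\ell_0(p)=|\zeta|^2+\tau^2-2v\tau-nv^2=|\zeta|^2-(N-1)v^2+(\tau-v)^2 .$$
The next lemma says that $p_0=(\phi,\tau_0,D\phi)$ is a critical point of $\int\ell$, with zero energy in each phase.

\begin{lemma}\label{crit}
We have $\int_{\{\pm\phi>0\}}\ell(p_0)=0$, and $\int_\Sp\partial_p\ell(p_0)\cdot(\dot v,\dot\tau,D\dot v)=0$ for all $\dot v\in H^1(\Sp)$, $\dot\tau\in L^2(\Sp)$.
\end{lemma}

\begin{proof}
Since $(\beta^2-\alpha^2)\phi^2=|\vb|^2-|\va|^2$, we get $(m\phi)'=m(\ch+\sh/\varrho)\psi$. Together with the identity
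$$(\ch\beta+\sh\alpha/\varrho)(\ch+\sh\varrho)-(\ch+\sh/\varrho)(\ch\alpha+\sh\beta\varrho)=n,$$
this gives $\vz_0^*=m(\ch\,\vb+\sh\,\va/\varrho)$. Comparing with \eqref{z0} we find $|\vz_0^*|/|\vz_0|=m/\varrho$. It follows that the gradients of $\ch\,\vz\cdot\vz^*-\sh|\vz||\vz^*|$ at $(\vz_0,\vz_0^*)$, with respect to $\vz$ and to $\vz^*$, are $m\vb$ and $\va$. Next, $\beta^2|\va|^2-(\beta^2-\alpha^2)(1-y^2)\psi^2=\alpha^2|\vb|^2$, so \eqref{sys} and \eqref{UP} yield the adjoint equation
\begin{equation}\label{adj}
-\dive(m\psi Dy)=m\beta\tau_0-(1-y^2)\psi m'=\alpha\tau_0^* .
\end{equation}

By homogeneity in $\vz^*$ and by \eqref{sys},
$$\ell(p_0)=\va\cdot\vz_0^*-\beta U(\phi)\tau_0-\alpha\phi\tau_0^*=\dive\big(U(\phi)\psi Dy\big).$$
This proves the first claim. For the second, let $\dot v^*=U'(\phi)\dot v$. The variation of $\vz^*$ is $\dot\tau^*\nu+D\dot v^*$. The terms containing $\dot\tau$ and $\dot\tau^*$ cancel, and by \eqref{sys} and \eqref{adj} the variation of $\ell$ equals
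$$\psi Dy\cdot D\dot v^*-\beta\tau_0\dot v^*+m\psi Dy\cdot D\dot v-\alpha\tau_0^*\dot v=\dive\big((U'(\phi)+m)\psi\,\dot v\,Dy\big)$$
in each phase. By \eqref{glue}, $(U'(\phi)+m)\psi=2$ on both sides of $\{y=y_*\}$, so the boundary terms cancel.
\end{proof}

\begin{lemma}\label{taylor}
If $\kappa$ is small, then for a.e.\ $\nu$ and all $p$,
$$\big|\ell(p)-\ell(p_0)-\partial_p\ell(p_0)\cdot(p-p_0)-\ell_0(p-p_0)\big|\le C\kappa|p-p_0|^2 .$$
\end{lemma}

\begin{proof}
The left-hand side is the first-order Taylor remainder of $R=\ell-\ell_0$. By Lemma \ref{near}, $|R(p)|\le C\kappa|p|^2$ and $|\partial_pR(p_0)|\le C\kappa$. This settles the case $|p-p_0|\ge c$, for any fixed $c>0$. Near $p_0$ we have $|\vz|,|\vz^*|\ge\frac12$, so the second derivatives of $R$ are $O(\kappa)$ on each side of $\{v=0\}$. On $\{v=0\}$ we have $R=0$, and the one-sided derivatives $\partial_vR$ are $O(\kappa|\tau|)$ because $U''(0\pm)=0$. If the segment from $p_0$ to $p$ meets $\{v=0\}$, then along it $|\tau|\le C|\phi|+|p-p_0|\le C|p-p_0|$. Hence the jump of $\partial_pR$ also contributes $O(\kappa|p-p_0|^2)$.
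\end{proof}

\section{Inequalities on the sphere via compactness}\label{s4}

We use the Friedland--Hayman inequality \cite{FH,ACF} with its equality case (see \cite{BZ,AKN}). Let $v\in H^1(\Sp)$ with $v^\pm\not\equiv0$, and define $\gamma_\pm\ge0$ by $\gamma_\pm(\gamma_\pm+n)=\int|Dv^\pm|^2/\int(v^\pm)^2$. Then $\gamma_++\gamma_-\ge2$. Equality holds only if $v^\pm=c_\pm(e\cdot\nu)^\pm$ for a unit vector $e$.

For $X=(v,\tau)\in H^1(\Sp)\times L^2(\Sp)$, with the product norm $\|X\|$, set $\mathcal P(s)=\int_0^sP$ and
$$\FF_\pm(X)=\int_{\{\pm v>0\}}U(v)\tau+\mathcal P(v),\qquad\DD_\pm(X)=\int_{\{\pm v>0\}}U(v)\tau+v\tau^*,\qquad\QQ(X)=\int_\Sp\ell_0(v,\tau,Dv).$$
Thus $\DD_\pm(X)=\frac d{dc}\big|_{c=1}\FF_\pm(cX)$. Let $X_0=(\phi,\tau_0)$. In the classical gauge $\FF_\pm(X_0)=|\Sp|/4$, and $X_0=(y,y)$ lies in the kernel of $\QQ$.

\begin{lemma}[Stability]\label{stab}
There is $c=c(N)>0$ such that, if $\kappa$ is small and $\FF_\pm(X)=\FF_\pm(X_0)$, then after a rotation of $X$
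$$\QQ(X-X_0)\ge c\|X-X_0\|^2 .$$
\end{lemma}

\begin{proof}
Choose the rotation that minimizes $\|v-\phi\|_{L^2}$. Then
\begin{equation}\label{orth}
\int(v-\phi)\phi'(y)\nu_i=0,\qquad i<N.
\end{equation}
If the lemma fails, there are $\kappa_j\to0$ and $X_j$ such that $Z_j=X_j-X_{0,j}$ satisfies $\QQ(Z_j)<\|Z_j\|^2/j$.

\emph{Step 1: $Z_j\to0$.} The constraints give $\int(v_j\tau_j+\frac n2v_j^2)=O(1+\kappa_j\|X_j\|^2)$. If $n\ge1$, this bounds $\|v_j\|_{L^2}$ in terms of $\|\tau_j\|_{L^2}$. If $n=0$, then $v_j$ changes sign on the circle, so $\|v_j\|_{L^2}\le C\|Dv_j\|_{L^2}$. In both cases $\QQ(X_j)\ge c\|X_j\|^2-C$, so $X_j$ is bounded. A weak limit $X=(v,\tau)$ satisfies the constraints of the classical gauge, and $\QQ(X)\le0$. On the other hand,
$$\QQ(X)=\frac{|\Sp|}2(\gamma_++\gamma_--2)+\sum_\pm\int_{\{\pm v>0\}}(\tau-\gamma_\pm v)^2+\int_{\{v=0\}}\tau^2 .$$
The equality case above and the constraints give $v=\tau=e\cdot\nu$, and the choice of rotation gives $e=e_N$. So $Z_j\rightharpoonup0$. Since $\limsup\QQ(Z_j)\le0$, the convergence is strong.

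\emph{Step 2: the linearized problem.} Along a subsequence, $Z_j/\|Z_j\|\rightharpoonup(\varphi,\varphi+\chi)$, and the first components converge strongly in $L^2$. Then $\QQ(\varphi,\varphi+\chi)\le0$. Also $\varphi\ne0$, for otherwise $\QQ(Z_j)/\|Z_j\|^2\to1$. By dominated convergence, $(U_j(v_j^+)-U_j(\phi_j^+))/\|Z_j\|\to\varphi\mathbf 1_{\{y>0\}}$ in $L^2$, and likewise in the negative phase. Dividing the constraints and \eqref{orth} by $\|Z_j\|$, we obtain
\begin{equation}\label{lin}
\int_{\{\pm y>0\}}y(N\varphi+\chi)=0,\qquad\int\varphi\,\nu_i=0\quad(i<N).
\end{equation}

Normalize the measure of $\Sp$ to one. Split $\varphi=\varphi_0+\varphi_1+\varphi_2$ into spherical harmonics of degree $0$, degree $1$, and degree at least $2$. Then
$$0\ge\QQ(\varphi,\varphi+\chi)\ge W-(N-1)\varphi_0^2,\qquad W:=(N+1)\|\varphi_2\|_{L^2}^2+\|\chi\|_{L^2}^2 .$$
Let $b=\int|y|$. By \eqref{lin}, $\int|y|(N\varphi+\chi)=0$. Since $|y|$ is orthogonal to $\varphi_1$ and $\int y^2=1/N$, the Cauchy--Schwarz inequality gives
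$$b^2\varphi_0^2\le\Big(\frac{1/N-b^2}{N+1}+\frac1{N^3}\Big)W .$$
The bracket is less than $b^2/(N-1)$ exactly when $Nb^2>\frac12(1-N^{-3})$. This is true, because for a standard Gaussian vector $g$ we have $\sqrt{2/\pi}=\mathbb E|g_N|=b\,\mathbb E|g|\le b\sqrt N$. Hence $W=0$ and $\varphi_0=0$. Now \eqref{lin} gives $\varphi_1=0$, a contradiction.
\end{proof}

We also need to compare integrals over the phases of $v$ and of $\phi$. Suppose that $|g(\nu,p_0)|\le1$ and $|g(\nu,p)-g(\nu,p_0)|\le|p-p_0|+|p-p_0|^2$. Then, with $d=\|X-X_0\|$,
\begin{equation}\label{phase}
\Big|\int_{\{\pm v>0\}}g(\nu,v,\tau,Dv)-\int_{\{\pm\phi>0\}}g(\nu,p_0)\Big|\le C(d+d^2).
\end{equation}
Indeed, it suffices to see that $\{|\phi|\le|v-\phi|\}$ has measure at most $Cd$. Outside the band $\{|y|\le\frac12\}$ this is Chebyshev's inequality. On each meridian arc of the band the set has length at most $C\sup|v-\phi|$, which is controlled by the $H^1$ norm of $v-\phi$ on that arc.

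A \emph{configuration} consists of $v\in H^1(\Sp)$, of symmetric matrix fields $M_\pm$ on $\Sp$, and of a field $\xi\in L^2(\Sp;\R^N)$ that has tangential part $Dv$ and vanishes a.e.\ on $\{v=0\}$. We put $M=M_\pm$ on $\{\pm v>0\}$, $\tau=M\xi\cdot\nu$, $X=(v,\tau)$ and
$$\LL_\pm=\int_{\{\pm v>0\}}U'(v)\,M\xi\cdot\xi+P(v)\,\xi\cdot\nu-nU(v)\tau .$$
The configuration is \emph{normalized} if $\FF_\pm(X)=\FF_\pm(X_0)$ and $|\DD_\pm(X)-2\FF_\pm(X)|\le C_1\kappa$. Here $C_1$ is the dimensional constant that appears in \eqref{D2F} below.

Suppose that $K^{-1}I\le M\le KI$. Then $|M\xi|^2+|\xi|^2\le2\ch\,M\xi\cdot\xi$. Exchanging the radial components of $\xi$ and $M\xi$ changes neither side, and turns this pair into $\vz=\tau\nu+Dv$ and a vector $\vz^\dagger$. Hence $|\vz^\dagger-\ch\,\vz|\le\sh|\vz|$. Taking scalar products with $\vz$ and with $\vz^*$, we get
\begin{equation}\label{alg}
M\xi\cdot\xi\ge\frac{\tau^2+|Dv|^2}K,\qquad U'(v)\,M\xi\cdot\xi+P(v)\,\xi\cdot\nu\ge\ch\,\vz\cdot\vz^*-\sh|\vz||\vz^*| .
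\end{equation}

\begin{proposition}[Key inequality]\label{key}
In each of the following cases there are constants $p_\pm>0$ with $p_++p_-=1$ such that every normalized configuration satisfies
\begin{equation}\label{sph}
p_+\frac{\LL_+}{\DD_+}+p_-\frac{\LL_-}{\DD_-}\ge\alpha .
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item The gauge is classical and $M_\pm=a_\pm(\nu)I$, where the absolute value and the oscillation of $\log a_\pm$ are at most a number $\omega\le\omega_0(N)$. Here $p_\pm=\frac12$ and $\alpha=1-\varkappa_N\omega-C_N\omega^2$.
\item $N=2$, the gauge is classical, $K_\pm^{-1}I\le M_\pm\le K_\pm I$, and $\alpha=\alpha(K_+,K_-)$.
\item $N\ge3$, the gauge is that of $(K_+,K_-)$ with $K_\pm<K_N$, $K_\pm^{-1}I\le M_\pm\le K_\pm I$, and $\alpha=\alpha(K_+,K_-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) and (c) we rotate as in Lemma \ref{stab} and put $d=\|X-X_0\|$.

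(a) Here $\DD_\pm=|\Sp|/2$, and the integrand of $\LL_\pm$ is $a_\pm|Dv|^2+(\tau^2+nv\tau)/a_\pm-nv\tau$. Hence
$$\LL_++\LL_--|\Sp|=\QQ(X-X_0)+\sum_\pm\int_{\{\pm v>0\}}\log a_\pm\,\big(|Dv|^2-\tau^2-nv\tau\big)+O\big(\omega^2(1+d^2)\big).$$
At $X_0$ the last bracket under the integral equals $1-Ny^2$, which has mean zero on each hemisphere. By \eqref{phase}, the sum is therefore at least $-\omega\int(Ny^2-1)^+-C\omega(d+d^2)$. Lemma \ref{stab} and Young's inequality finish the proof.

(b) Let $l_\pm$ be the length of $\{\pm v>0\}$. By \eqref{alg} and Wirtinger's inequality, $\LL_\pm\ge\pi\DD_\pm/(K_\pm l_\pm)$. With $p_\pm=1/(2\alpha K_\pm)$, the left-hand side of \eqref{sph} is at least
$$\frac\pi{2\alpha}\sum_\pm\frac{K_\pm^{-2}}{l_\pm}\ge\frac\pi{2\alpha}\cdot\frac{(2\alpha)^2}{2\pi}=\alpha .$$

(c) Let $S_\pm=\int_{\{\pm v>0\}}\ell(v,\tau,Dv)$. By \eqref{alg} and \eqref{ell}, $\LL_\pm-\alpha\DD_\pm\ge S_\pm$. Take $p_\pm$ proportional to $\DD_\pm(X_0)$. It is then enough to prove that
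$$\Sigma:=\sum_\pm\frac{\DD_\pm(X_0)}{\DD_\pm(X)}\,S_\pm\ge0 .$$
The integrand $\ell$ vanishes a.e.\ on $\{v=0\}$. So Lemmas \ref{crit}, \ref{taylor} and \ref{stab} give $S_++S_-\ge(c-C\kappa)d^2$. Lemma \ref{crit} and \eqref{phase} give $|S_\pm|\le C(d+d^2)$. The integrand of $\DD_\pm-2\FF_\pm$ is $C\kappa$ times a function to which \eqref{phase} applies. With the normalization, this gives $|\DD_\pm(X)-\DD_\pm(X_0)|\le C\kappa\min(d,1)$. Altogether $\Sigma\ge(c-C\kappa)d^2$, which is nonnegative if $K_N$ is close enough to $1$.
\end{proof}

\section{Optimal growth of minimizers}\label{s5}

In this section $u$ is a minimizer in a ball $B_R$ with $R\le1$. Constants depend on $N$ and $\mu$ unless stated otherwise, and $H(\rho):=\sup_{B_\rho}|u|$.

\begin{lemma}\label{basic}
The function $u$ is continuous, $\dive(A_\pm\nabla u)=f_\pm/2$ in $\{\pm u>0\}$, and $\dive(A_\pm\nabla u^\pm)\ge-F$ in $B_R$. If $u(0)=0$ and $4\rho\le R$, then for either sign
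\begin{equation}\label{bal}
H(\rho)\le C\Big(\sup_{B_{4\rho}}u^\pm+L\rho\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in H^1_0(B_R)$ and $E=\{\varphi\ne0\}$. The map $s\mapsto f(x,s)s$ is $F(x)$-Lipschitz, and $\int F|\varphi|\le CL\int|\nabla\varphi|$ by Sobolev's inequality. Minimality and Young's inequality give
$$\int_E|\nabla u|^2\le C\int_E\big(|\nabla(u+\varphi)|^2+L^2\big).$$
Now let $\varphi(x,z)$ have compact support in $B_R\times\R$. Apply this inequality on each slice, and note that $\int_{\{\varphi\ne0\}}(L+\partial_z\varphi)^2\ge L^2|\{\varphi\ne0\}|$. It follows that $\tilde u(x,z)=u(x)+Lz$ is a quasi-minimum of the Dirichlet integral. Quasi-minima are continuous \cite{GG}, and nonnegative ones satisfy the Harnack inequality \cite{DT}. Applying the latter to $\sup_{B_{4\rho}}u^\pm+4L\rho\mp\tilde u$ gives \eqref{bal}.

The equations in the open sets $\{\pm u>0\}$ are Euler--Lagrange equations. Testing them with $\varphi\min(u^\pm/\eps,1)$, where $\varphi\ge0$, and letting $\eps\to0$ gives the differential inequalities.
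\end{proof}

\begin{proposition}\label{growth}
Suppose that $u(0)=0$, and let $M_\pm=A_\pm/\bar a_\pm$ with constants $\bar a_\pm\in[\mu,\mu^{-1}]$. Fix a gauge and weights $p_\pm$ as in Proposition \ref{key}, and a measurable $\alpha:(0,1]\to[0,1]$. Assume that, for a.e.\ $\rho\le R$, inequality \eqref{sph} holds with right-hand side $\alpha(\rho)$ for all normalized configurations with matrices $M_\pm(\rho\,\cdot)$. Set $\sigma(r)=\exp(-\int_r^1\alpha(\rho)\,d\rho/\rho)$. Then
$$H(r)\le C\sigma(r)\Big(\frac{H(R)}{\sigma(R)}+L+\|F\|_{L^N}I_\sigma(r)\Big),\qquad0<r\le R .$$
\end{proposition}

\begin{proof}
\emph{Step 1: the size of each phase.} Call $\rho\le R/2$ \emph{large} if $\sup_{B_{\rho/4}}u^\pm>C_0L\rho$ for both signs, where $C_0$ is a big constant. Set
$$E_\pm(\rho)^2=\rho^{-n}\int_{B_\rho}M_\pm\nabla u^\pm\cdot\nabla u^\pm+\frac n2\int_\Sp u^\pm(\rho\nu)^2 .$$
For large $\rho$ we have $\fint_{B_\rho}(u^\pm)^2\le CE_\pm^2$. If $N\ge3$, this is Friedrichs' inequality. If $N=2$, the maximum principle shows that $u$ changes sign on every circle of radius in $[\rho/4,\rho]$, and we use the Poincar\'e inequality on these circles and then on the disc. Local boundedness of subsolutions and Caccioppoli's inequality now give
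\begin{equation}\label{size}
c\sup_{B_{\rho/2}}u^\pm\le E_\pm(\rho)\le CH(2\rho).
\end{equation}

Let $v=u^+$; the negative phase is treated in the same way. For a.e.\ $\rho$ and every $g\in C^1$ with $g(0)=0$, the equation in $\{v>0\}$ gives
\begin{equation}\label{ibp}
\int_\Sp g(v)\tau=\rho^{-n}\int_{B_\rho}\Big(g'(v)M_+\nabla v\cdot\nabla v+\frac{f_+g(v)}{2\bar a_+}\Big),\qquad\tau:=\rho\,M_+\nabla v\cdot\nu ,
\end{equation}
where on the left the functions are evaluated at $\rho\nu$. Let $\Phi(c,\rho)=\FF_+(v/c,\tau/c)$, defined for every $\rho$ by means of the right-hand side of \eqref{ibp}. For large $\rho$ we have $\rho^{-n}\int_{B_\rho}Fv\le CL\rho E_+\le CE_+^2/C_0$. Lemma \ref{near} and \eqref{ibp} therefore give, for all $c>0$,
\begin{equation}\label{D2F}
\tfrac12E_+^2\le c^2\Phi\le2E_+^2,\qquad|c\,\partial_c\Phi+2\Phi|\le C(N)\kappa\,\Phi ,
\end{equation}
provided that $C_0$ is big and $\kappa$ is below a dimensional constant. Hence there is a unique $\NN_+(\rho)>0$ with $\Phi(\NN_+(\rho),\rho)=\FF_+(X_0)$, and it is comparable to $E_+(\rho)$. Define $\NN_-$ in the same way. Since $-c\,\partial_c\Phi=\DD_+$, the function $u^+/\NN_+-u^-/\NN_-$ on $\partial B_\rho$, with $\xi=\rho\nabla u^+/\NN_+-\rho\nabla u^-/\NN_-$, is a normalized configuration for a.e.\ large $\rho$.

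\emph{Step 2: the monotonicity formula.} Let $t=\log\rho$. The function $\Phi$ is absolutely continuous in $t$, locally uniformly in $c$, and $\partial_c\Phi$ is continuous and negative. So $\NN_\pm$ are locally absolutely continuous on any interval of large radii. Differentiating their definition and using \eqref{ibp}, we find
$$\DD_\pm\frac d{dt}\log\NN_\pm\ge\LL_\pm-\frac{CH(\rho)}{\NN_\pm^2}\,\rho^2\int_\Sp F(\rho\nu).$$
By \eqref{sph},
\begin{equation}\label{mono}
\frac d{dt}\log\frac{\NN_+^{p_+}\NN_-^{p_-}}{\sigma}\ge-\frac{CH(\rho)}{\min_\pm\NN_\pm^2}\,\rho^2\int_\Sp F(\rho\nu).
\end{equation}

\emph{Step 3: conclusion.} The function $\sigma$ is nondecreasing, and $\sigma(\rho)/\rho$ is nonincreasing and at least $1$. Let $\Lambda$ be the maximum of $H/\sigma$ on $[r,R]$, attained at $r_0$. Suppose that
$$\Lambda>C_*\big(H(R)/\sigma(R)+L+\|F\|_{L^N}I_\sigma(r)\big).$$
We shall choose first $\eps<1/64$ small and then $C_*$ big. There is a first $r_1>r_0$ with $H(r_1)=\eps\Lambda\sigma(r_1)$, and $r_1\ge r_0/\eps$ because $H$ is nondecreasing. By \eqref{bal}, every $\rho\in[16r_0,r_1/2]$ is large. For these radii, \eqref{bal} and \eqref{size} give
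$$c\,\eps\Lambda\sigma(\rho)\le cH(\rho/16)\le\NN_\pm(\rho)\le CH(2\rho).$$
By H\"older's inequality, the integral in $t$ of the right-hand side of \eqref{mono} over this range is at least
$$-\frac C{\eps^2\Lambda}\int_{B_R\setminus B_r}\frac{F(x)\,dx}{|x|^n\sigma(|x|)}\ge-\frac{C\|F\|_{L^N}I_\sigma(r)}{\eps^2\Lambda}\ge-\frac C{\eps^2C_*}.$$
The quotient in \eqref{mono} is at least $c\Lambda$ at $16r_0$ and at most $C\eps\Lambda$ at $r_1/2$. Thus $C\eps\ge c\exp(-C\eps^{-2}/C_*)$, which is false for our choice of constants.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{s6}

\begin{proof}[Proof of the estimates]
By symmetry it is enough to estimate $u^+$. For Theorem \ref{A}, choose $R_0\le1/8$ with $\omega(4R_0)\le\omega_0(N)$. At a centre $x_0$ we take $\bar a_\pm=A_\pm(x_0)$ and use Proposition \ref{key}(a), with
$$\alpha(\rho)=\big(1-\varkappa_N\omega(2\rho)-C_N\omega(2\rho)^2\big)^+,$$
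where $\omega_0$ is so small that the bracket is positive for $\rho\le2R_0$. Since $\omega$ is monotone, the resulting $\sigma$ is comparable to the one in the statement. For Theorem \ref{B}, take $R_0=1/8$ and use Proposition \ref{key}(b) or (c) for the pair $(K_+,K)$. Then $\sigma(r)=r^{\alpha_+}$, and $I_\sigma$ is bounded because $\alpha_+<1$. In both cases Proposition \ref{growth} applies in balls of radius at most $2R_0$, to the pair $(A_+,A_-)$ and also to the pair $(A_+,A_+)$.

Let $\Omega(r)=\sigma(r)(\|u\|_{L^\infty}+L+\|F\|_{L^N}I_\sigma(r))$, so that $\Omega(2r)\le2\Omega(r)$. Take $x,x'\in B_{1/2}$ with $u(x)>0$ and $r=|x-x'|\le R_0$; larger distances are trivial. Put $d=\min(\dist(x,\{u=0\}),R_0)$. Then
$$\sup_{B_\rho(x)}|u|\le C\Omega(\rho)\qquad\text{for }d\le\rho\le R_0 .$$
This is clear if $d=R_0$, and otherwise it follows from Proposition \ref{growth} at a nearest zero of $u$. It settles the case $r\ge d$.

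Suppose that $r<d$. In $B_d(x)$ the function $u-u(x)$ minimizes the convex functional that has data $A_+,f_+$ in both phases and $Q=0$. Proposition \ref{growth} gives
$$|u(x')-u(x)|\le C\sigma(r)\big(\Omega(d)/\sigma(d)+L+\|F\|_{L^N}I_\sigma(r)\big)\le C\Omega(r).\qedhere$$
\end{proof}

\begin{proof}[Optimality in Theorem \ref{B}]
Take the profile of Section \ref{s3} for arbitrary $K_\pm$, and put $\xi=\alpha\phi\nu+D\phi$ and $j=\tau_0\nu+\psi Dy$. By \eqref{z0}, $|\vz_0-\ch\,\va|=\sh|\va|$. Exchanging radial components gives $|j-\ch\,\xi|=\sh|\xi|$. Hence $j=M\xi$ with $M=\ch I+\sh O$, where $O(\nu)$ is the identity or a reflection. The eigenvalues of $M$ lie in $\{K_\pm,K_\pm^{-1}\}$ on the cone $\Gamma_\pm=\{\pm\phi>0\}$. On $\Gamma_\pm$ define
$$A=M/K_\pm,\qquad u=K_\pm^2|x|^\alpha\phi .$$
By \eqref{sys}, the field $A\nabla u=K_\pm|x|^{\alpha-1}j$ is divergence free in each cone. By \eqref{glue}, its normal component is continuous across the interface. So $u\in H^1(B_1)$ solves $\dive(A\nabla u)=0$.

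Let $A_\pm=A$ on $\Gamma_\pm$ and $A_\pm=I$ elsewhere. The eigenvalues of $A_\pm$ lie in $[K_\pm^{-2},1]$, so its contrast is at most $K_\pm$. Moreover $A_\pm\ge A$. With $f_\pm=Q=0$, every competitor $v$ satisfies
$$J(v)\ge\int A\nabla v\cdot\nabla v\ge\int A\nabla u\cdot\nabla u=J(u).$$
Thus $u$ is a minimizer, and both its phases are homogeneous of degree $\alpha(K_+,K_-)$. This proves optimality for the phase with the smaller contrast.

For the other phase, take $A$ and $u$ for the pair $(K,K)$, and add a constant to $u$ so that it has the required sign in $B_1$. Assign $A$ to that phase and $I$ to the other. The same chain of inequalities applies.
\end{proof}

\begin{proof}[Optimality in Theorem \ref{A}]
Choose a smooth even function $0\le b(y)\le1$ with $\varkappa_b:=\fint b(Ny^2-1)>\varkappa$. Let $\tilde\omega(r)$ be the average of $\omega(\eps sr)$ against a smooth probability density supported in $\{\frac12<s<1\}$. Set $A_\pm=a$, where $\log a=\tilde\omega(|x|)\,b(y)$.

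This coefficient has the required modulus. Let $|x'|\le|x|=r$. If $|x-x'|\ge\eps r$, then $|\log a(x)-\log a(x')|\le\tilde\omega(r)\le\omega(|x-x'|)$. Otherwise the difference is at most $C_b\,\omega(\eps r)|x-x'|/r\le C_b\eps\,\omega(|x-x'|)$, by concavity. We fix $\eps\le\min(\frac12,C_b^{-1})$.

Regard $\tilde\omega$ as a function of $t=\log r$. It is a smooth convolution of a bounded monotone function, so $\omega-\tilde\omega$, $\tilde\omega_t$ and $\tilde\omega_{tt}$ are integrable on $(-\infty,0)$. The equation $\dive(a\nabla u)=0$ reads
$$\mathcal Au:=u_{tt}+nu_t+\Delta_\Sp u+\tilde\omega_tb\,u_t+\tilde\omega\,Db\cdot Du=0 .$$
Since $\fint y\,Db\cdot Dy=\varkappa_b$, there is a smooth odd function $\phi_1(y)$ with $(\Delta_\Sp+N-1)\phi_1=N\varkappa_by-Db\cdot Dy$. Let $e=\tilde\omega^2+|\tilde\omega_t|+|\tilde\omega_{tt}|$ and $\eta(t)=C_2\int_{-\infty}^t\exp(s-t)e(s)\,ds$, and put
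$$\underline u=\exp(g(t))\,(y+\tilde\omega\phi_1),\qquad g'=1-\varkappa_b\tilde\omega+\eta .$$
The terms of order $1$ and $\tilde\omega$ in $\mathcal A\underline u$ cancel, and all the others are smooth and odd in $y$. Hence, for $y>0$ and $t\le t_0$ with $t_0$ very negative,
$$\exp(-g)\,\mathcal A\underline u\ge\tfrac12(\eta'+\eta)y-Cey\ge0$$
if $C_2$ is big enough.

Let $u$ solve $\dive(a\nabla u)=0$ in $B_1$ with boundary values $x_N$. It is a minimizer, and it is odd in $x_N$. By Hopf's lemma $u\ge c\,\underline u$ on the upper half of $\{t=t_0\}$, and by comparison in the half-ball inside it. Since $\int_t^{t_0}\eta\le C+C\int_t^{t_0}\tilde\omega^2$ and $\varkappa_b>\varkappa$, the claimed lower bound follows.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s7}

The example for the pair $(1,K)$ has $A_+=I$, so $\alpha^*(K)\le\alpha(1,K)$. A continuous scalar coefficient has contrast close to $1$ on small balls. Hence Theorem \ref{B} and the continuity of $\alpha$ give equality for $K<K_N$. Since $\alpha^*$ is nonincreasing, it remains to prove \eqref{asym}.

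Let $N\ge3$ and $h=nK/2$. In this section the measure on $\Sp$ is scaled so that a cap of radius $\theta$ has measure $\int_0^\theta w$ and perimeter $w(\theta)$. The \emph{radius} of a subset of $\Sp$ is the radius of a cap of the same measure. Define $\gamma(\theta)\ge0$ by requiring $\gamma(\gamma+n)$ to be the first Dirichlet eigenvalue of the complement of a cap of radius $\theta$. Then $\gamma$ is increasing, $\gamma(\pi/2)=1$, and $\Theta(\gamma(\theta),1)=\pi-\theta$. We recall that
\begin{equation}\label{hole}
\gamma(\theta)\sim\frac1{nG(\theta)\int_0^\pi w}\quad\text{as }\theta\to0,\qquad G(\theta):=\int_\theta^{\pi/2}\frac1w .
\end{equation}
The upper bound comes from the test function $1-G^+/G(\theta)$. The lower bound follows from the Cauchy--Schwarz inequality on $(\theta,\pi/2)$, since the normalized eigenfunctions converge to a constant.

\begin{lemma}\label{upper}
The exponent $\alpha(1,K)$ is at most $1+o(1)$ times the last expression in \eqref{asym}.
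\end{lemma}

\begin{proof}
Let $\alpha=\alpha(1,K)$ and $\Theta=\Theta(\alpha,K)$. Then $\alpha=\gamma(\Theta)$ and $\Theta\le\pi/2$. By \eqref{hole} it suffices to show that $h\Theta\le(n-1+o(1))\log K$, and we may assume that $\Theta\ge2/K$. On $(0,\Theta)$, equation \eqref{ric} implies
$$(wY)'\ge n\sh\,(wY+\alpha w),\qquad(wY)'\ge\ch\,(wY)^2/\Theta^n .$$
At $\Theta-1/K$ the first inequality gives $wY\ge c\alpha K^{-n}e^{h\Theta}$, and the second gives $wY\le2\Theta^n$. Therefore $e^{h\Theta}(K\Theta)^{-n}\le C/\gamma(2/K)\le CK^{n-1}\log K$, and the claim follows.
\end{proof}

For the lower bound, fix $\eps\in(0,\frac14)$ and put $\eta=(\log K)^{-2}$ and
$$(\delta,T)=\Big(\frac\eta K,\ \sqrt{\log K}\Big)\ \text{ if }n=1,\qquad(\delta,T)=\Big(\frac{(1-\eps)(n-1)\log K}h,\ K^{(1-\frac\eps2)(n-1)}\Big)\ \text{ if }n\ge2 .$$
As $K\to\infty$ we have $T\to\infty$ and $T\gamma(\delta)\to0$. The next lemma says that a slowly growing phase cannot be too thin.

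\begin{lemma}\label{thick}
Let $K\ge K_0(N,\eps)$ and $K^{-1}I\le M\le KI$. Let $v$ satisfy $0\le v\le2$ and $\dive(M\nabla v)\ge0$ in $B_{e^{T+1}}$, with $\sup_{B_1}v\ge1$. If $\theta(t)$ is the radius of $\{\nu:v(e^t\nu)>0\}$, then
$$\frac1T\int_0^T\min\big(\gamma(\theta(t)),1\big)\,dt\ge(1-\eps)\gamma(\delta).$$
\end{lemma}

\begin{proof}
Suppose not. Then the set of $t\in[0,T]$ with $\theta(t)>\pi/2$ has measure at most $T\gamma(\delta)=o(1)$. Write $\tau=|x|M\nabla v\cdot\nu$.

\emph{Step 1: the set $\{v>\frac12\}$ is rarely thin.} We use Carleman's differential inequality. Let $\bar v=(v-\frac12)^+$ and $E(t)=e^{-nt}\int_{B_{e^t}}M\nabla\bar v\cdot\nabla\bar v$, with volume scaled like the measure on $\Sp$. Then $E\le\int_\Sp\bar v\tau$. By \eqref{alg},
$$E'+nE\ge\frac{2\sqrt{\lambda(t)}}KE,$$
where $\lambda(t)$ is the Rayleigh quotient of $\bar v(e^t\cdot)$. Caccioppoli's inequality gives $E(T)\le CK$. The function $\bar v$ vanishes on a fixed proportion of $B_e$, and the constant in Moser's local boundedness estimate is polynomial in $K$. With the Poincar\'e inequality this gives $E(1)\ge K^{-C}$. Hence $\int_1^T\sqrt\lambda/K\le C(T+\log K)$. By the Faber--Krahn inequality, the radius of $\{v(e^t\cdot)>\frac12\}$ is at least $\eta/K$ outside a set of times of measure $o(T)$. If $n=1$, this is already a contradiction. From now on $n\ge2$.

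\emph{Step 2: the flux through the level sets.} Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\varsigma,\infty)$, where $0<\varsigma<\frac14$. For $0<s<2$ define $V$, $\rho$ and $\Pi$, as functions of $(t,s)$, by
$$V=\int_\Sp\chi(v-s)\tau,\qquad\int_0^{\rho}w=\int_\Sp\chi(v-s),\qquad\Pi=\int_\Sp\chi'(v-s)|Dv| .$$
Since $v$ is a subsolution, $V\ge0$ and, in the sense of measures in $t$,
\begin{equation}\label{flux}
\partial_tV+nV\ge\frac1K\int_\Sp\chi'(v-s)\big(\tau^2+|Dv|^2\big).
\end{equation}

Let $V_1=(\eta/K)^n$. Call $t$ \emph{good} if $\theta(t)\le\pi/2$ and $\sup_sV(t,s)\ge V_1$. We claim that the other times have measure $o(T)$, uniformly in $\varsigma$. Integrating the derivative of $\int_0^2\min(V,V_1)\,ds$ and using \eqref{flux}, we get
$$\int_{\{t\,:\,\sup_sV<V_1\}}\int_{\Sp\cap\{v>1/4\}}|Dv|^2\,dt\le CKV_1T .$$
By Step 1 and Sobolev's inequality on $\Sp$, the inner integral is at least $c(\eta/K)^{n-1}$ outside a set of times of measure $o(T)$. So the times that are not good have measure at most $C\eta T+o(T)$, as claimed.

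\emph{Step 3: a bounded quantity that grows when the phase is thin.} Let $V_0=V_1/(e^{h\delta}-1)$ and
$$\vartheta(V)=\frac1h\log\Big(1+\frac{\min(V,V_1)}{V_0}\Big)\in[0,\delta],\qquad\EE(V)=\int_0^{\min(V,V_1)}\frac{w(\vartheta(z))}{(z+V_0)^2}\,dz .$$
Both $\EE(V)$ and $V\EE'(V)$ are bounded by $Ch^{-n}/V_0\le C\eta^{-n}e^{h\delta}=o(T)$.

Fix $t$ with $\theta(t)\le\pi/2$, and consider levels $s$ with $\rho>0$; at the other levels $V=0$. For any $B\ge0$, the integral in \eqref{flux} is at least $2B(|\partial_sV|+\Pi)-2B^2w(\rho)|\partial_s\rho|$. Take $B=h(V+V_0)/w(\rho)$ and recall that $2h/K=n$. This gives
\begin{equation}\label{ent}
\partial_t\EE(V)\ge nh\,\frac{w(\vartheta)}{w(\rho)}\big(|\partial_s\vartheta|-|\partial_s\rho|\big)-nV\EE'(V)\Big(1-\frac\Pi{w(\rho)}\Big)^+ .
\end{equation}
By the coarea formula and the isoperimetric inequality on $\Sp$, the last term tends to zero for a.e.\ $(t,s)$ as $\varsigma\to0$. It is bounded, so we can fix $\varsigma$ for which its integral in $(t,s)$ is at least $-1$.

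To integrate the first term, let $s$ decrease to $0$. Then $\rho$ increases from $0$ to a value at most $\theta(t)$. Let $\bar\vartheta$ be the running maximum of $\vartheta$, and put $\Psi(\rho,\vartheta)=w(\vartheta)(G(\rho)-G(\vartheta))$. Since $w'/w$ is decreasing,
$$\partial_\rho\Psi=-\frac{w(\vartheta)}{w(\rho)},\qquad\partial_\vartheta\Psi=1+w'(\vartheta)\int_\rho^\vartheta\frac1w\le\frac{w(\vartheta)}{w(\rho)} .$$
As $w$ increases on $[0,\delta]$, along the path we have
$$\frac{w(\vartheta)}{w(\rho)}\big(|d\vartheta|-d\rho\big)\ge\frac{w(\bar\vartheta)}{w(\rho)}\big(d\bar\vartheta-d\rho\big)\ge d\Psi(\rho,\bar\vartheta).$$
At the start $\Psi\to0$, because $\bar\vartheta=O(\rho^{(n+1)/2})$ by the Cauchy--Schwarz inequality. At the end $\Psi\ge-w(\bar\vartheta)G(\bar\vartheta)\ge-C\delta$. If $t$ is good, then at the end $\bar\vartheta=\delta$ and $\Psi\ge w(\delta)(G(\theta(t))-G(\delta))$.

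When $\theta(t)>\pi/2$ we use only $\partial_t\EE(V)\ge-nV\EE'(V)$. The singular part of $\partial_t\EE(V)$ is nonnegative. Integrating over $[0,T]\times(0,2)$, we obtain
$$h\,w(\delta)\int_{\{t\text{ good}\}}\big(G(\theta(t))-G(\delta)\big)\,dt\le(1+h\delta)\,o(T).$$
Now $h\,w(\delta)G(\delta)$ is comparable to $h\delta$, and $h\delta\to\infty$. So the mean of $G(\theta(t))$ over the good times is at most $(1+o(1))G(\delta)$. By \eqref{hole},
$$\gamma(\theta)\ge\frac{1-\eps/2}{n(G(\theta)+C_\eps)\int_0^\pi w}\qquad\text{for }0<\theta\le\pi/2 .$$
Jensen's inequality then gives the conclusion of the lemma, contrary to our assumption.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{C}]
Fix $K$ large. Translate a zero of $u$ to the origin, and take $R$ so small that $e^{-\kappa}\le a:=A_+/A_+(0)\le e^\kappa$ in $B_R$. Here $\kappa=\kappa(N,K,\eps)$ is small, and $R$ can be chosen locally uniformly in the centre. Let $z_\pm\in H^1_0(B_R)$ solve $-\dive(A_\pm\nabla z_\pm)=F$. Then $0\le z_\pm\le CLR$. By Lemma \ref{basic}, the functions $v_\pm=(u^\pm-z_\pm)^+$ are subsolutions, and $v_+v_-=0$.

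Let $\theta(t)$ be the radius of $\{v_-(e^t\cdot)>0\}$ and $\gamma_t=\min(\gamma(\theta(t)),1)$. Put
$$\Phi(t)=e^{-nt}\int_{B_{e^t}}a|\nabla v_+|^2+\frac n2\int_\Sp v_+^2,\qquad\tau=a\,\partial_tv_+ .$$
The first term of $\Phi$ is at most $\int_\Sp v_+\tau$. By the Faber--Krahn inequality, $\int|Dv_+|^2\ge\gamma_t(\gamma_t+n)\int v_+^2$. Hence
\begin{equation}\label{smooth}
\Phi'\ge(1-C\kappa)\int_\Sp\big(\tau^2+|Dv_+|^2\big)-C\kappa\int_\Sp v_+^2\ge(2\gamma_t-C\kappa)\Phi .
\end{equation}

Let $r<R/8$ and $q_\pm=\sup_{B_r}v_\pm/\sup_{B_R}v_\pm$. We may assume that both numerators are positive, since otherwise \eqref{minq} below is trivial. Divide $[\log2r,\log R-1]$ into intervals of length $T$ and a shorter remainder. A rescaled form of Lemma \ref{thick} applies to an interval $[t,t+T]$ unless the supremum of $v_-$ more than doubles between the radii $e^t$ and $e^{t+T+1}$. There are at most $C\log(1/q_-)$ such intervals. Also $\sup_{B_r}v_+^2\le C\Phi(\log2r)$ and $\Phi(\log R-1)\le C\sup_{B_R}v_+^2$. Integrating \eqref{smooth}, we obtain
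$$q_+\,q_-^{\,CT\gamma(\delta)}\le C(r/R)^{(1-\eps)\gamma(\delta)-C\kappa},$$
where the constants in the exponents are dimensional. Since $T\gamma(\delta)\to0$, for $K$ large and then $\kappa$ small this gives
\begin{equation}\label{minq}
\min_\pm\sup_{B_r}v_\pm\le C(r/R)^{(1-2\eps)\gamma(\delta)}\sup_{B_R}|u| .
\end{equation}
With \eqref{bal} we conclude that
$$H(r)\le C(r/R)^{(1-2\eps)\gamma(\delta)}H(R)+CLR\qquad\text{for all small }r\le R .$$
Iterating with a fixed small ratio $r/R$ yields $H(r)\le Cr^{(1-3\eps)\gamma(\delta)}$, locally uniformly on the zero set.

Inside $\{u>0\}$ the coefficient is continuous, so Proposition \ref{growth} for the pair $(A_+,A_+)$ gives scaled interior estimates with every exponent below one. The argument of Section \ref{s6} then shows that $u^+\in C^{0,(1-3\eps)\gamma(\delta)}_{loc}$. Thus $\alpha^*(K)\ge(1-3\eps)\gamma(\delta)$ for large $K$. Since $\eps$ is arbitrary, \eqref{hole} and Lemma \ref{upper} give \eqref{asym}.
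\end{proof}

\begin{thebibliography}{99}
\bibitem{AKN} M. Allen, D. Kriventsov, R. Neumayer, \emph{Sharp quantitative Faber--Krahn inequalities and the Alt--Caffarelli--Friedman monotonicity formula}, arXiv:2107.03505.
\bibitem{ACF} H. W. Alt, L. A. Caffarelli, A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984).
\bibitem{AT} M. Amaral, E. V. Teixeira, \emph{Free transmission problems}, Comm. Math. Phys. 337 (2015).
\bibitem{ArT} D. J. Ara\'ujo, E. V. Teixeira, \emph{Regularity for free transmission problems with arbitrary phase exponents}, arXiv:2612.42227.
\bibitem{BZ} J. E. Brothers, W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. 384 (1988).
\bibitem{CDS} L. Caffarelli, D. De Silva, O. Savin, \emph{Two-phase anisotropic free boundary problems and applications to the Bellman equation in 2D}, arXiv:1604.04499.
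\bibitem{DEST} G. David, M. Engelstein, M. Smit Vega Garcia, T. Toro, \emph{Regularity for almost-minimizers of variable coefficient Bernoulli-type functionals}, arXiv:1909.05043.
\bibitem{DT} E. DiBenedetto, N. S. Trudinger, \emph{Harnack inequalities for quasi-minima of variational integrals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
\bibitem{FH} S. Friedland, W. K. Hayman, \emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. 51 (1976).
\bibitem{GG} M. Giaquinta, E. Giusti, \emph{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
\bibitem{Gu} A. Guerra, \emph{On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory}, arXiv:2606.28244.
\bibitem{JMS} T. Jin, V. Maz'ya, J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris 347 (2009).
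\bibitem{KLS} S. Kim, K.-A. Lee, H. Shahgholian, \emph{An elliptic free boundary arising from the jump of conductivity}, arXiv:1605.06558.
\bibitem{KM} V. Kozlov, V. Maz'ya, \emph{Asymptotic formula for solutions to the Dirichlet problem for elliptic equations with discontinuous coefficients near the boundary}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003).
\bibitem{MM} V. Maz'ya, R. McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, J. Differential Equations 250 (2011).
\bibitem{MS} D. Moreira, H. Shrivastava, \emph{Optimal regularity for variational solutions of free transmission problems}, arXiv preprint, March 2022.
\bibitem{PS} L. C. Piccinini, S. Spagnolo, \emph{On the H\"older continuity of solutions of second order elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa 26 (1972).
\bibitem{Sh} H. Shrivastava, \emph{A non-isotropic free transmission problem governed by quasi-linear operators}, Ann. Mat. Pura Appl. 200 (2021).
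\bibitem{ST} N. Soave, S. Terracini, \emph{An anisotropic monotonicity formula, with applications to some segregation problems}, J. Eur. Math. Soc. 25 (2023).
\bibitem{To} G. Tortone, \emph{Liouville theorems and optimal regularity in elliptic equations}, arXiv:2204.10772.
\end{thebibliography}
\end{document}
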